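\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newcommand{\g}{\mathfrak g}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\begin{document}
\title[A noncommutative Auslander--Buchsbaum theorem]{A noncommutative Auslander--Buchsbaum theorem and the class group of the Zassenhaus variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a ring with a positive or a complete filtration whose associated graded ring is a polynomial ring, commutative or skew. We show that every reflexive two-sided ideal of $R$ is generated by a normal element. For an arbitrary finite dimensional Lie algebra $\g$ in characteristic $p$ this determines the class group of the centre $Z$ of $U(\g)$. In particular, $Z$ is a unique factorisation domain for every perfect Lie algebra, and so for every simple one. We also deduce that the centre of a simply connected quantum group at a root of unity of odd order (prime to $3$ in type $G_2$) is a unique factorisation domain, which answers the factoriality part of a question of Tange. Finally, all reflexive ideals in the Iwasawa algebra of a $p$-valued group are principal.
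\end{abstract}
\maketitle

\section*{Introduction}

Let $\g$ be a finite dimensional Lie algebra over an algebraically closed field $k$ of characteristic $p>0$, let $U$ be its enveloping algebra and let $Z$ be the centre of $U$. By \cite{Z}, $Z$ is a finitely generated normal domain and $U$ is a finite $Z$-module. The spectrum of $Z$ is the \emph{Zassenhaus variety} of $\g$. Braun and Hajarnavis conjectured that $Z$ is a unique factorisation domain when $\g$ is reductive. This was proved in type $A$ by Premet and Tange \cite{PT}, and by Tange \cite{T2} for all reductive groups that satisfy the standard hypotheses. It follows that the height one primes of $U$ are principal in these cases.

Tange's proof uses Veldkamp's description of $Z$, the equality $\gr Z=S(\g)^\g$ and an explicit rational parametrisation of the Zassenhaus variety. Such information is not available for a general Lie algebra. Even for the Jacobson--Witt algebra $W_2$, the description of the centre is the subject of very recent work \cite{MP,Be}. In this paper we answer the following questions without describing the centre.
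\begin{enumerate}[(A)]
\item Is every height one prime of $U$ principal, for arbitrary $\g$? When is $Z$ a unique factorisation domain?
\item Is the centre of a simply connected quantised enveloping algebra at a root of unity a unique factorisation domain?
\item Is every reflexive ideal in the Iwasawa algebra of a $p$-valued group principal?
\end{enumerate}
The characteristic zero counterpart of (A) goes back to Moeglin \cite{Mo}. In characteristic $p$, Braun \cite{Br} treated nilpotent Lie algebras, and Braun and Vernik \cite{BV} studied the centre and the semi-centre further. Question (B) is raised in the last remark of \cite{T2}. It was known that these centres are locally factorial \cite[Thm.~24]{BH}, and the case of $\mathfrak{sl}_n$ is treated in \cite{T1}. For (C) see \cite{CSS,AB}. Ardakov, Wei and Zhang \cite{AWZ} settled special cases by showing that there are no non-trivial reflexive ideals. To my knowledge all three questions were open in general.

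The answers come from one theorem, an analogue of the theorem of Auslander and Buchsbaum that regular local rings are factorial. Call a noetherian domain \emph{factorial} if each of its reflexive two-sided ideals is generated by a normal element. Theorem~\ref{thm.main} says that factoriality lifts from a regular graded algebra to each of its filtered deformations. So every ring with a Poincar\'e--Birkhoff--Witt basis in the sense of Section~\ref{s.ideals} is factorial.

The difficulty is that the associated graded ideal of a reflexive ideal $P$ is not obviously reflexive. A priori it has colength $m\ge0$ in its reflexive hull along a locus of codimension two. We compute the codimension two part of the Euler characteristic of $\Ext^*(P,P)$ in two ways. Hilbert series give $-2m$, and the fact that $P$ is two-sided and reflexive gives $0$. The first computation is the one behind the dimension $2m$ of moduli spaces of rank one sheaves on noncommutative planes, see \cite{NS}. The step from $m=0$ to freeness is modelled on Grothendieck's Lefschetz argument for parafactoriality \cite[Exp.~XI]{Gr}. The reflexive hull of $\gr P$ also plays a role in \cite{AWZ}.

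Section~\ref{s.prelim} collects what we need on normal elements, regular algebras and filtrations. Section~\ref{s.ideals} contains the main theorem and the answer to (C). Question (A) is answered in Section~\ref{s.lie} and question (B) in Section~\ref{s.quantum}.

\section{Preliminaries}\label{s.prelim}

Ideals are two-sided, and noetherian means noetherian on both sides. In Sections~\ref{s.prelim} and~\ref{s.ideals} the field $k$ is arbitrary.

\subsection{Reflexive ideals and normal elements}\label{ss.normal}
Let $R$ be a noetherian domain with quotient division ring $D$. For a non-zero ideal $P$ put
$$P^*=\{q\in D\mid Pq\subseteq R\},\qquad P^{**}=\{a\in D\mid aP^*\subseteq R\}.$$
These are the dual and the bidual of the left module $P$. Then $P^{**}$ is an ideal of $R$ that contains $P$, and $(P^{**})^*=P^*$. We call $P$ \emph{reflexive} if $P=P^{**}$. So $P^{**}$ is always reflexive.

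A non-zero $x\in R$ is \emph{normal} if $xR=Rx$, that is, if conjugation by $x$ is an automorphism of $R$. If $x=uy$ with $x,y$ normal and $u\in R$, then $u$ is normal. We call $R$ \emph{factorial} if every reflexive ideal equals $Rx$ for a normal $x$. A graded domain is \emph{graded factorial} if this holds for its graded reflexive ideals, whose generators are then homogeneous. A \emph{prime element} is a normal non-unit which is not a product of two normal non-units. The next lemma is standard, cf.\ \cite{CJ}.

\begin{lemma}\label{lem.arith}
Let $R$ be factorial.
\begin{enumerate}[{\rm(i)}]
\item If $\pi$ is a prime element, then $R\pi$ is a prime ideal.
\item The normal elements modulo units form a free commutative monoid on the classes of the prime elements.
\item If $R$ is a finite module over its centre, then its height one primes are the ideals $R\pi$ with $\pi$ a prime element.
\item If every normal element is a unit times a central element, then the centre of $R$ is a unique factorisation domain.
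\end{enumerate}
\end{lemma}
\begin{proof}
(i). Let $A,B$ be ideals with $AB\subseteq R\pi$ and $A\supsetneq R\pi$. Write $A^{**}=Ry$ with $y$ normal. Then $\pi=uy$, where $u$ is normal and not a unit. So $y$ is a unit and $A^*=R$. Hence $B\pi^{-1}\subseteq A^*=R$.

(ii). Factorisations into prime elements exist because $R$ is noetherian. Let $\pi,\pi'$ be non-associated prime elements and put $\pi''=\pi\pi'\pi^{-1}$. Then $R\pi''\cdot R\pi\subseteq R\pi'$, so $\pi''$ is associated to $\pi'$ by (i). Thus $\pi$ and $\pi'$ commute up to a unit. Uniqueness follows from (i) by cancellation.

(iii). Every non-zero ideal contains a non-zero central element. So every non-zero prime ideal contains some $R\pi$. There are no proper inclusions among the $R\pi$.

(iv). Let $Z$ be the centre. A non-zero element of $Z$ is a central unit times a product of central prime elements $\pi$. For these, $Z\pi=Z\cap R\pi$ is a prime ideal of $Z$.
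\end{proof}

\subsection{Regular graded algebras}\label{ss.regular}
Let $S=\bigoplus_{i\ge0}S_i$ be a noetherian graded domain with $S_0=k$, of finite global dimension and of finite Gelfand--Kirillov dimension $n$. In this subsection modules are graded and finitely generated. We write $h_M(t)$ for the Hilbert series of $M$. A finite free resolution of $M$ shows that
$$h_M(t)=q_M(t)\,h_S(t),\qquad q_M\in\Z[t,t^{-1}].$$
The Gelfand--Kirillov dimension $\dim M$ is the order of the pole of $h_M$ at $t=1$, cf.\ \cite[\S2]{ATV}. So $q_M$ vanishes to order $n-\dim M$ at $t=1$. We put $\dim0=-\infty$.

The \emph{grade} of $M$ is $j(M)=\inf\{i\mid\Ext^i_S(M,S)\ne0\}$. We call $S$ \emph{regular} if it is Auslander regular and Cohen--Macaulay. This means that, for all non-zero left or right modules $M$,
\begin{enumerate}[(R1)]
\item $j(N)\ge i$ for every submodule $N$ of $\Ext^i_S(M,S)$;
\item $j(M)+\dim M=n$.
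\end{enumerate}
If $S'$ is regular and $\sigma$ is a graded automorphism of $S'$, then $S'[z;\sigma]$ is regular for any positive degree of $z$, see \cite{LS}. In particular this applies to the \emph{skew polynomial rings}. These have generators $x_1,\ldots,x_n$ of positive degrees and relations $x_jx_i=c_{ij}x_ix_j$ for $i<j$, where $c_{ij}\in k^\times$.

For a module $M$ with $\dim M\le n-2$ put
$$e(M)=\lim_{t\to1}\frac{q_M(t)}{(1-t)^2}.$$
This number is additive on short exact sequences and does not change when the grading is shifted. It vanishes if and only if $\dim M\le n-3$.

\begin{lemma}\label{lem.ext}
Let $S$ be regular, let $I$ be a graded ideal and let $N$ be a left module. Then the right module $\Ext^i_S(N,I)$ has dimension at most $n-i$.
\end{lemma}
\begin{proof}
Let $F_\bullet\to N$ and $G_\bullet\to I$ be finite graded free resolutions of left modules. As graded vector spaces, the $\Ext^i_S(N,I)$ are the cohomology groups of the double complex $\Hom_S(F_\bullet,S)\otimes_SG_\bullet$. So $\Ext^i_S(N,I)$ has a finite filtration by graded subspaces whose factors are subquotients of the spaces
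$$\Ext^{i+a}_S(N,S)\otimes_SG_a,\qquad a\ge0.$$
Each of these spaces is a finite sum of shifts of $\Ext^{i+a}_S(N,S)$. By (R1) and (R2) its Hilbert series has a pole of order at most $n-i-a$ at $t=1$. Now $\Ext^i_S(N,I)$ is a finitely generated right module, so its dimension can be read off from its Hilbert series.
\end{proof}

\subsection{Filtrations}\label{ss.filt}
By a \emph{filtered ring} we mean a ring $R=\bigcup_{i\in\Z}R_i$ with an ascending ring filtration of one of two kinds:
\begin{enumerate}[(a)]
\item $R_{-1}=0$;
\item $R=R_0$, and the filtration is separated and complete.
\end{enumerate}
In case (b) we reverse the sign of the grading of $\gr R$. Assume that $S=\gr R$ is regular. We do not assume that $R$ is a $k$-algebra. Then $R$ is a noetherian domain and the filtration is Zariskian.

A filtration on a finitely generated module is \emph{good} if it is a quotient of the filtration on a finite sum of shifts of $R$. We use the following facts, valid for left and for right modules; see \cite{Bj} and \cite[Chaps.~I--III]{LvO}.
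\begin{enumerate}[(F1)]
\item Good filtrations induce good filtrations on submodules and quotients. If $M$ has a good filtration and the symbols of $m_1,\ldots,m_s$ generate $\gr M$, then the $m_i$ generate $M$. If the symbols form a basis, then so do the $m_i$.
\item If $M$ has a good filtration, then every finite graded free resolution of $\gr M$ is the associated graded complex of a filtered free resolution of $M$.
\item Let $C$ be a bounded complex of modules with good filtrations and filtered differentials. There is a spectral sequence of finitely generated graded $S$-modules $E_s^i$, with homogeneous differentials $d_s:E_s^i\to E_s^{i+1}$, such that $E_1^i=H^i(\gr C)$ and $E_s^i=\gr H^i(C)$ for large $s$. All $d_s$ vanish on the class of the symbol of a cocycle of $C$.
\item The grade of $M$ over $R$ equals $j(\gr M)$. So $\dim M:=\dim\gr M$ does not depend on the good filtration.
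\end{enumerate}
An ideal $P$ of $R$ always carries the induced filtration. This is good on both sides, and $\gr P$ is a graded ideal of $S$.

\section{Reflexive ideals}\label{s.ideals}

\begin{theorem}\label{thm.main}
Let $R$ be a filtered ring such that $S=\gr R$ is regular. Let $P$ be a reflexive ideal of $R$ and put $I=\gr P$. Assume that $I^{**}=Sf$ for a homogeneous normal element $f$. Then $I=Sf$, and $P$ is generated by a normal element. In particular, if $S$ is graded factorial, then $R$ is factorial.
\end{theorem}
\begin{proof}
Put $Q=Sf/I$, regarded as a left module, and let $d$ be the degree of $f$. The restriction map $\Hom_S(Sf,S)\to\Hom_S(I,S)$ is bijective and $Sf$ is free. Therefore
\begin{equation}\label{eq.grade}
\Hom_S(Q,S)=\Ext^1_S(Q,S)=0,\qquad \Ext^1_S(I,S)\cong\Ext^2_S(Q,S).
\end{equation}
By (R2) we have $\dim Q\le n-2$. The main point is to show that $e(Q)=0$.

Choose a finite graded free resolution $F_\bullet$ of the left module $I$. By (F2) we can lift it to a filtered free resolution $\mathbf F_\bullet$ of $P$. Put $C=\Hom_R(\mathbf F_\bullet,P)$. Since $P$ is two-sided, $C$ is a complex of right $R$-modules. Each term is a finite sum of shifts of $P$, and $\gr C=\Hom_S(F_\bullet,I)$. So (F3) gives a spectral sequence with
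$$E_1^i=\Ext^i_S(I,I),\qquad E^i_s=\gr\Ext^i_R(P,P)\quad\text{for large }s.$$

\emph{Step 1. We have $E_1^0\cong S$, and all differentials vanish on $E^0_s$.}
By \eqref{eq.grade}, an endomorphism of the left module $I$ extends to an endomorphism of $Sf$. As $Sf=fS$, it is right multiplication by an element of $S$. Conversely, right multiplications preserve $I$. So $E_1^0\cong S$.

Let $\bar r\in S$ be the symbol of $r\in R$. Right multiplication by $r$ is an endomorphism of $P$, so it defines a cocycle in $C^0$. The symbol of this cocycle is right multiplication by $\bar r$. The claim now follows from (F3).

\emph{Step 2. For $i\ge1$ we have $\dim E_1^i\le n-2$ and $\dim\Ext^i_R(P,P)\le n-3$.}
The first bound follows from Lemma~\ref{lem.ext}, because $E_1^i\cong\Ext^{i+1}_S(S/I,I)$.

For the second bound we use that $P$ is reflexive. Dualising a presentation of $P^*$ gives an exact sequence of left modules
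$$0\to P\to R^a\to R^b\to N\to0.$$
So $\Ext^i_R(P,P)\cong\Ext^{i+2}_R(N,P)$ as right modules. Give $N$ a good filtration. By (F2) and (F3), $\gr\Ext^{i+2}_R(N,P)$ is a subquotient of $\Ext^{i+2}_S(\gr N,I)$ for a suitable good filtration. By Lemma~\ref{lem.ext} and (F4), its dimension is at most $n-i-2\le n-3$.

\emph{Step 3. We have $e(Q)=0$.}
By Step 2 we can form the numbers
$$\chi_s=\sum_{i\ge1}(-1)^i\,e(E_s^i).$$
By Step 1 the differential from $E_s^0$ to $E_s^1$ is zero. So $\chi_s$ does not depend on $s$. By Step 2 it is zero for large $s$. Hence $\chi_1=0$.

On the other hand, the alternating sum of the Hilbert series of the modules $\Hom_S(F_i,I)$ is $q_I(t^{-1})h_I(t)$. Since $E_1^0\cong S$, we obtain
$$\sum_{i\ge1}(-1)^i\,q_{E_1^i}(t)=q_I(t)\,q_I(t^{-1})-1.$$
Now $q_I=t^d-q_Q$, and $q_Q\equiv e(Q)(1-t)^2$ modulo $(1-t)^3$. So, modulo $(1-t)^3$, the right hand side is congruent to
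$$-t^{-d}q_Q(t)-t^dq_Q(t^{-1})\equiv-2e(Q)(1-t)^2.$$
Therefore $\chi_1=-2e(Q)$, and $e(Q)=0$.

\emph{Step 4. Conclusion.}
By Step 3 we have $\dim Q\le n-3$. So $j(Q)\ge3$, and $\Ext^1_S(I,S)=0$ by \eqref{eq.grade}. Apply (F3) to the complex $\Hom_R(\mathbf F_\bullet,R)$. The first page of its spectral sequence is zero in degree $1$, so no differential leaves degree $0$. Hence
$$\gr P^*\cong\Hom_S(I,S)=\Hom_S(Sf,S),$$
which is free of rank one. By (F1) the right module $P^*$ is free of rank one. Since $P$ is reflexive, $P=Rx$ for some $x$.

As $S$ is a domain, $I=S\bar x$, where $\bar x$ is the symbol of $x$. So $I$ is reflexive, $I=Sf$ and $\bar x\in k^\times f$. Then $\bar xS=fS=I$, so $xR=P$ by (F1). Thus $x$ is normal.
\end{proof}

The theorem also supplies graded factorial algebras.

\begin{lemma}\label{lem.ore}
Let $S'$ be regular and graded factorial, and let $\sigma$ be a graded automorphism of $S'$. Then $S=S'[z;\sigma]$, with $z$ of positive degree, is graded factorial.
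\end{lemma}
\begin{proof}
Put $n=\dim S$ and let $P$ be a graded reflexive ideal of $S$. Raising the degree of $z$ by one gives a second grading of $S$. Filter $S$ by this grading, so that $\gr S$ is $S$ with the second grading.

Since $P$ is graded for the first grading, $I=\gr P$ has the form $\bigoplus_iJ_iz^i$. Here $J_0\subseteq J_1\subseteq\cdots$ are graded ideals of $S'$ with $\sigma(J_i)\subseteq J_{i+1}$. Let $a$ be minimal with $J_a\ne0$, and let $J$ be the eventual value of the $J_i$. Then $\sigma(J)=J$. So $J^{**}=S'g$ for a homogeneous normal element $g$ with $\sigma(g)\in k^\times g$. The element $f=gz^a$ is normal in $S$, and
$$Sf/I=\bigoplus_{i\ge a}(S'g/J_i)z^i.$$
Each $S'g/J_i$ with $i\ge a$ is a torsion $S'$-module, so it has dimension at most $n-2$. All but finitely many of these modules equal $S'g/J$. As in \eqref{eq.grade}, this module has grade at least $2$ over $S'$, so it has dimension at most $n-3$. Summing the Hilbert series gives $\dim Sf/I\le n-2$. By (R2) we get $I^*=(Sf)^*$, so $I^{**}=Sf$. Now apply Theorem~\ref{thm.main}.
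\end{proof}

\begin{corollary}\
\begin{enumerate}[{\rm(i)}]
\item A filtered ring whose associated graded ring is a skew polynomial ring is factorial.
\item Let $G$ be a compact $p$-adic Lie group that has a $p$-valuation, for example a uniform pro-$p$ group. Then the Iwasawa algebras $\Z_p[[G]]$ and $\F_p[[G]]$ are factorial.
\end{enumerate}
\end{corollary}
\begin{proof}
(i). Skew polynomial rings are graded factorial by Lemma~\ref{lem.ore} and induction, starting from $k$. So Theorem~\ref{thm.main} applies.

(ii). By Lazard's theory, $\Z_p[[G]]$ has a filtration of kind (b) whose associated graded ring is $\F_p[X_0,\ldots,X_d]$. Here $d=\dim G$, the $X_i$ have positive degrees and $X_0$ is the symbol of $p$; see \cite[\S7]{CSS}. The quotient filtration on $\F_p[[G]]$ has associated graded ring $\F_p[X_1,\ldots,X_d]$. Now apply (i).
\end{proof}

\begin{remarks}
1. Theorem~\ref{thm.main} fails for one-sided ideals. The first Weyl algebra over $\mathbb C$ has projective left ideals that are not principal. For such an ideal the differentials in Step~1 do not all vanish.

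2. Part (i) of the corollary places no restriction on the characteristic or on the scalars $c_{ij}$. It applies, for example, to complex finite $W$-algebras and to quantum Schubert cell algebras at roots of unity.

3. I do not know whether every regular graded algebra is graded factorial. The proof above needs a degeneration in which the reflexive hull becomes principal.
\end{remarks}

\section{The Zassenhaus variety}\label{s.lie}

We return to the notation of the introduction. The Lie algebra $\g$ need not be restricted or algebraic. A \emph{semi-invariant} of \emph{weight} $\lambda\in\g^*$ is a non-zero $x\in U$ with $[a,x]=\lambda(a)x$ for all $a\in\g$. We write $\lambda=\wt(x)$. Weights vanish on $[\g,\g]$, and they add under multiplication. In particular $x^p$ is central.

The semi-invariants are exactly the normal elements of $U$. Indeed, a semi-invariant satisfies $ax=x(a+\lambda(a))$, so it is normal. Conversely, let $x$ be normal and $a\in\g$. Then $[a,x]=xu$ for some $u\in U$. Since $\deg[a,x]\le\deg x$, the element $u$ is a scalar.

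The units of $U$ are the non-zero scalars. Let $\Pi$ be a set of representatives for the prime elements of $U$ modulo scalars. Call $\pi\in\Pi$ \emph{dependent} if $\wt(\pi)$ lies in the $\F_p$-span of the weights of the other elements of $\Pi$.

\begin{theorem}\label{thm.lie}
Let $\g$ be any finite dimensional Lie algebra over $k$.
\begin{enumerate}[{\rm(i)}]
\item Every height one prime of $U$ is generated by a semi-invariant.
\item The class group $\Cl(Z)$ is isomorphic to the $\F_p$-span in $(\g/[\g,\g])^*$ of the weights of the dependent elements of $\Pi$. It is a finite elementary abelian $p$-group.
\item $Z$ is a unique factorisation domain if and only if the elements of $\Pi$ of non-zero weight have $\F_p$-linearly independent weights.
\end{enumerate}
\end{theorem}
\begin{proof}
(i). We have $\gr U=S(\g)$, so $U$ is factorial by the corollary in Section~\ref{s.ideals}. Now use Lemma~\ref{lem.arith}(iii).

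(ii). Let $K$ be the field of fractions of $Z$. Let $\mathcal S$ be the multiplicative group generated by the semi-invariants in the quotient division ring of $U$. By Lemma~\ref{lem.arith}(ii), $\mathcal S/k^\times$ is free abelian on $\Pi$. Write $v_\pi:\mathcal S\to\Z$ for the exponent of $\pi$.

The weight extends to a homomorphism on $\mathcal S$, and its kernel is $K^\times$. Indeed, if the semi-invariants $x$ and $y$ have the same weight, then $y^{-1}x=(y^{p-1}x)/y^p$ is a quotient of central elements.

For non-zero $z\in Z$, the exponent $v_\pi(z)$ is the largest $m$ with $z\in\pi^mU$. So $v_\pi$ restricts to a discrete valuation of $K$. These valuations have finite character, and
$$Z=K\cap U=\{z\in K\mid v_\pi(z)\ge0\text{ for all }\pi\in\Pi\}.$$
Such a family contains all the essential valuations of the Krull domain $Z$, up to normalisation, and these already define $Z$; see \cite[Chap.~I]{Fo}. No $v_\pi$ can be omitted, as the element $\pi^{-p}\in K$ shows. So the $v_\pi$ are precisely the essential valuations.

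Let $n_\pi\Z$ be the value group of $v_\pi$ on $K^\times$. Since $\pi^p\in K$, we have $n_\pi\in\{1,p\}$. Moreover, $n_\pi=1$ if and only if some element of $\mathcal S$ of weight zero has $\pi$-exponent prime to $p$. This means that $\pi$ is dependent.

The divisor group of $Z$ is thus the subgroup of $\mathcal S/k^\times$ generated by the elements $\pi^{n_\pi}$. The principal divisors form the kernel of $\wt$. So $\Cl(Z)$ is isomorphic to the group generated by the weights $n_\pi\wt(\pi)$. This is the span in (ii).

Finally, let $\lambda$ be a weight and $a\in\g$. Then $\lambda(a)$ is an eigenvalue of $a$ on $S(\g)$. So it lies in the $\F_p$-span of the eigenvalues of $\operatorname{ad}a$ on $\g$. Letting $a$ run through a basis shows that there are only finitely many weights.

(iii). By (ii), $\Cl(Z)=0$ if and only if no element of $\Pi$ of non-zero weight is dependent.
\end{proof}

For $\chi\in\g^*$ put $\g_\chi=\{a\in\g\mid\chi([a,\g])=0\}$.

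\begin{corollary}
Assume that $\g=[\g,\g]+\g_\chi$ for all $\chi$ in a dense subset of $\g^*$. Then $Z$ is a unique factorisation domain, and every height one prime of $U$ is generated by a central element. In particular this holds for every perfect Lie algebra.
\end{corollary}
\begin{proof}
Let $x$ be a semi-invariant of weight $\lambda$, and let $f\in S(\g)=k[\g^*]$ be its symbol. Then $a\cdot f=\lambda(a)f$ for all $a\in\g$. Choose $\chi$ in the dense subset with $f(\chi)\ne0$. For $a\in\g_\chi$, the vector field on $\g^*$ defined by $a$ vanishes at $\chi$. So $(a\cdot f)(\chi)=0$, and $\lambda(a)=0$. Thus $\lambda$ vanishes on $[\g,\g]+\g_\chi=\g$. Now apply Theorem~\ref{thm.lie}.
\end{proof}

\begin{remarks}
1. The corollary covers all finite dimensional simple Lie algebras in every positive characteristic. This includes the algebras of Cartan type and the Melikian algebras, restricted or not.

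2. Let $\g$ be reductive and assume the hypotheses of \cite{T2}. The regular semisimple $\chi$ are dense in $\g^*$. For these, $\g_\chi$ is the Lie algebra of a maximal torus, and $\g=[\g,\g]+\g_\chi$. So we recover \cite[Thm.~2]{T2} without using the rationality of the Zassenhaus variety. If $\g$ is nilpotent, then all weights are zero, and we recover the factoriality theorem of \cite{Br}.

3. The class group can be non-zero. Let $\g$ have basis $h,x,y$ with $[h,x]=x$, $[h,y]=-y$ and $[x,y]=0$. The prime elements $x$ and $y$ have opposite non-zero weights, and these span all weights over $\F_p$. So $\Cl(Z)\cong\Z/p\Z$.
\end{remarks}

\section{Quantum groups}\label{s.quantum}

Fix an irreducible root system with simple roots $\alpha_i$, fundamental weights $\omega_i$ and weight lattice $X$, and put $\rho=\sum\omega_i$. Normalise the invariant form so that short roots have square length $2$. Let $\varepsilon\in\mathbb C$ be a primitive root of unity of odd order $\ell>1$. In type $G_2$ assume that $3\nmid\ell$.

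Let $U_\varepsilon$ be the simply connected quantised enveloping algebra of De Concini, Kac and Procesi. It is generated by $E_i$, $F_i$ and $K_\mu$, $\mu\in X$, and $K_\mu E_iK_\mu^{-1}=\varepsilon^{(\mu,\alpha_i)}E_i$. Let $U^0$ be the span of the $K_\mu$. A reduced expression for the longest element of the Weyl group gives an ordering $\beta_1,\ldots,\beta_N$ of the positive roots, and root vectors $E_{\beta_m}$ and $F_{\beta_m}$. We need the following facts; see \cite[\S\S1,3]{DK}, \cite[\S6]{DKP} and \cite{DP}.
\begin{enumerate}[(Q1)]
\item $U_\varepsilon$ is a noetherian domain, and the ordered monomials $F^aK_\mu E^b$ form a basis. The \emph{height} of such a monomial is $\sum_m(a_m+b_m)\hgt\beta_m$.
\item For $i<j$, the product $E_{\beta_j}E_{\beta_i}$ is a non-zero multiple of $E_{\beta_i}E_{\beta_j}$ plus a linear combination of ordered monomials of weight $\beta_i+\beta_j$ in the $E_{\beta_m}$ with $i<m<j$. The same holds for the $F_{\beta_m}$. The commutator $[E_\alpha,F_\beta]$ is a linear combination of monomials of height less than $\hgt\alpha+\hgt\beta$.
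\item The elements $E_i^\ell$, $F_i^\ell$ and $K_\mu^\ell$ are central, and $U_\varepsilon$ is a finite module over its centre. For every dominant weight $\lambda$ there is a central element in which the monomial $K_{2\lambda}$ has a non-zero coefficient.
\end{enumerate}

\begin{theorem}\label{thm.quantum}
The centre of $U_\varepsilon$ is a unique factorisation domain. Every height one prime of $U_\varepsilon$ is generated by a central element.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem.arith} it is enough to show that $U_\varepsilon$ is factorial and that every normal element is a unit times a central element.

We first write $U_\varepsilon$ as a localisation of a filtered ring. Choose $M>0$ such that $\mu+M\rho$ is dominant for every $K_\mu$ that occurs in one of the commutators $[E_\alpha,F_\beta]$. Put
$$e_\beta=E_\beta K_{M\rho}^{\hgt\beta},\qquad f_\beta=F_\beta K_{M\rho}^{\hgt\beta}.$$
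Let $A$ be the span of the ordered monomials in the $f_\beta$, the $K_{\omega_i}$ and the $e_\beta$, with non-negative exponents. These monomials are linearly independent by (Q1).

The $K_{\omega_i}$ commute with all these generators up to non-zero scalars. The relations (Q2) among the $E_\beta$ are homogeneous, so they give relations of the same form among the $e_\beta$, and likewise among the $f_\beta$. By the choice of $M$, the product $e_\alpha f_\beta$ is a non-zero multiple of $f_\beta e_\alpha$ plus a linear combination of monomials of $A$ of smaller height.

Give $K_{\omega_i}$ degree $1$, and give $e_{\beta_m}$ and $f_{\beta_m}$ degree $C\hgt\beta_m+B^m$. Choose first the integer $B$ and then the integer $C$ sufficiently large. Then in each of the above relations the additional terms have smaller degree than the product. By induction on the degree, $A$ is a filtered subalgebra and $\gr A$ is a skew polynomial ring. So $A$ is factorial by the corollary in Section~\ref{s.ideals}. The element $K_\rho$ is normal in $A$, and $U_\varepsilon=A[K_\rho^{-1}]$.

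Now let $P$ be a reflexive ideal of $U_\varepsilon$ and put $P_0=P\cap A$. Then $P=U_\varepsilon P_0=P_0U_\varepsilon$. Write $P_0^{**}=Ax=xA$, where the duals of $P_0$ are taken over $A$. Since $P_0$ is a finitely generated left $A$-module, we have $P^*=P_0^*U_\varepsilon=x^{-1}U_\varepsilon$. So $P=U_\varepsilon x$. Also $P=P_0U_\varepsilon\subseteq xU_\varepsilon\subseteq P$. Thus $x$ is normal in $U_\varepsilon$, and $U_\varepsilon$ is factorial.

Finally, let $x$ be any normal element of $U_\varepsilon$, and define the automorphism $\sigma$ by $ux=x\sigma(u)$. We use the following observation twice. Let a domain be graded by a lattice, and let $ux=xu'$ with $x\ne0$ and $u\ne0$ homogeneous. Then $u'$ is homogeneous of the same degree as $u$. To see this, compare the top and the bottom components for a total order on the lattice.

Applied to the grading by the root lattice, the observation shows that $\sigma(E_i)$ has weight $\alpha_i$. Next filter $U_\varepsilon$ by height. The associated graded ring is a domain: by (Q2) it has a further filtration whose associated graded ring is a localised skew polynomial ring. So $\sigma$ preserves the height degree. It follows that
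$$\sigma(E_i)\in U^0E_i,\qquad\sigma(F_i)\in F_iU^0,\qquad\sigma(K_\mu)\in U^0.$$
In the associated graded ring the $E_i$ commute with the $F_j$. So this ring is graded by $X$, with $K_\mu$ in degree $\mu$ and $E_i,F_i$ in degree $0$. Applying the observation to the symbol of $x$ gives
$$\sigma(E_i)=c_iE_i,\qquad\sigma(F_i)=c_i'F_i,\qquad\sigma(K_\mu)=c_\mu K_\mu$$
for non-zero scalars $c_i$, $c_i'$ and $c_\mu$. In particular, $\sigma$ multiplies each monomial in (Q1) by a scalar.

The automorphism $\sigma$ fixes the centre. By (Q3) we get $c_i^\ell=c_\mu^\ell=1$, and $c_\lambda^2=1$ for all dominant $\lambda$. Since $\ell$ is odd, all $c_\mu$ are $1$. The relation for $[E_i,F_i]$ now gives $c_i'=c_i^{-1}$.

The integers $(\omega_i,\alpha_i)$ are prime to $\ell$. So there is $\nu\in X$ with $\varepsilon^{(\nu,\alpha_i)}=c_i$ for all $i$. Then $\sigma(u)=K_\nu uK_\nu^{-1}$ for all $u$, and $xK_\nu$ is central.
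\end{proof}

\begin{remarks}
1. The proof does not use the quantum coadjoint action. The non-algebraic nature of that action is the obstacle to (B) pointed out in \cite{T2}.

2. The last remark of \cite{T2} also concerns the rationality of these centres. The methods of the present paper say nothing about that, or about the Gelfand--Kirillov conjecture in characteristic $p$.
\end{remarks}

\end{document}
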